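\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\def\qed{\hfill \rule{4pt}{7pt}}
\def\pf{\noindent {\it Proof.} }

\begin{document}
\begin{center}
{\large\bf A Short Construction of a Franklin Type Involution for Squares}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 6mm \noindent{\bf Abstract.}
Chen and Liu constructed a sign-reversing involution on partitions into distinct parts with odd smallest part. It fixes only the partitions $(2k-1,\ldots,3,1)$, and it preserves both the number of odd parts and Alladi's gap statistic. We give a short construction of an involution with all of these properties. A recursion on the smallest part encodes a partition as a pair of partitions, and the involution moves the largest part of the pair from one member to the other. No hooks or insertion algorithms are needed. Two weighted partition theorems of Alladi and the partial theta identities of Ramanujan and Andrews follow.

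\noindent {\bf Keywords}: Franklin type involution, partitions into distinct parts, partial theta identity.

\noindent {\bf AMS Mathematical Subject Classifications}: 05A17, 11P81

\section{Introduction}

The purpose of this paper is to give a simpler proof of the main result of Chen and Liu \cite{CL}, the existence of an explicit Franklin type involution for squares. We prove it in its full form, in which one involution explains both Ramanujan's and Andrews' partial theta identities. The proof consists of one induction and one exchange of a part, and it uses no outside results.

Franklin proved Euler's pentagonal number theorem by pairing off partitions into distinct parts so that the number of parts changes by one. The analogue for squares concerns the set $P_{do}$ of nonempty partitions into distinct parts whose smallest part is odd. Let $P_{do}(n)$ be the set of such partitions of $n\geq 1$, and let $T_k=(2k-1,\ldots,3,1)$. For a partition $\lambda=(\lambda_1,\ldots,\lambda_l)$ with parts in decreasing order, write $|\lambda|$ for the sum of the parts, and $\ell(\lambda)$, $\ell_o(\lambda)$, $\ell_e(\lambda)$ for the numbers of parts, odd parts and even parts. Alladi's gap statistic is
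\[
\delta(\lambda)=\sum_{i=1}^{l}\left\lceil\frac{\lambda_i-\lambda_{i+1}}{2}\right\rceil,
\qquad \lambda_{l+1}=0.
\]
The result to be proved (Theorem \ref{main}) is that there is an explicit involution $\lambda\mapsto\lambda^*$ on $P_{do}(n)$ which fixes $T_k$ when $n=k^2$, and which on all other partitions satisfies
\begin{equation}\label{props}
\ell_e(\lambda^*)=\ell_e(\lambda)\pm1,\qquad
\ell_o(\lambda^*)=\ell_o(\lambda),\qquad
\delta(\lambda^*)=\delta(\lambda).
\end{equation}

The first two relations give
\begin{equation}\label{signed}
\sum_{\lambda\in P_{do}(n)}(-1)^{\ell(\lambda)}=
\begin{cases}(-1)^k,&\text{if } n=k^2,\\ 0,&\text{otherwise.}\end{cases}
\end{equation}
In particular $P_{do}(n)$ has odd cardinality exactly when $n$ is a square, a fact for which Pak \cite[5.2.7]{pak06} asked for an involution. Alladi \cite{all10} obtained the refinement of (\ref{signed}) by $\ell_o$ from Andrews' identity \cite[p.~157]{andrews}
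\begin{equation}\label{and}
\sum_{n=0}^{\infty}q^{2n}(q^{2n+2};q^2)_\infty(aq^{2n+1};q^2)_\infty=\sum_{k=0}^{\infty}(-a)^kq^{k^2},
\end{equation}
where $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$. He obtained the refinement by $\delta$ in \cite{all09} from Ramanujan's identity \cite[p.~38]{raman}
\begin{equation}\label{ram}
1+\sum_{l=1}^{\infty}\frac{(-q;q)_{l-1}(-a)^lq^{l(l+1)/2}}{(aq^2;q^2)_l}=\sum_{k=0}^{\infty}(-a)^kq^{k^2}.
\end{equation}
Berndt, Kim and Yee \cite{BKY} proved (\ref{ram}) combinatorially by means of parity sequences, and asked for a combinatorial proof of the refinement by $\delta$. See also Yee \cite{yee}.

The difficulty in (\ref{props}) lies in the third relation. The refinement by $\ell_o$ already appears in Bessenrodt and Pak \cite{BP}; see \cite[Section~4]{BU}. A very short involution with the first two properties can be read off from recent work of Shen \cite[Theorem~2.2]{shen} on two-color partitions. We describe it in Section 5, and we claim no improvement on it for this weaker statement. It does not preserve $\delta$. As far as we know, the only earlier involution with all three properties is that of Chen and Liu. After extracting columns from the $2$-modular diagram, it distinguishes four cases. It deletes an admissible modular leg hook of maximum height, inserts such a hook, or, under further conditions, deletes or inserts a row. The encoding in Section 2 makes the hooks, the admissibility test and the distinction between hooks and rows unnecessary.

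Several ingredients come from earlier work. The partition $\sigma$ below is the one extracted in Step 1 of \cite[Section~3]{CL}, with its parts halved. The exchange in Section 3 is the classical cancellation between distinct and unrestricted parts, going back to Vahlen \cite{vahlen}, and a form of it is also used in \cite{CL}. Viewing an involution as such a cancellation carried through a bijection is the theme of Pak \cite{pak04}. Our rule for $\mu$ is akin to Foata's second fundamental transformation on two-letter words \cite{foata,SS}. The contribution here is to use this rule to put all the even parts on the same footing, so that a single exchange suffices.

\section{A bijection for partitions into distinct parts}

For $l\geq0$, let $S_l$ be the set of partitions into exactly $l$ distinct parts. Let $C_l$ be the set of pairs $(\mu,\sigma)$ of partitions with all parts at most $l$, where $\mu$ has distinct parts. The largest part of the empty partition is taken to be $0$.

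\medskip
\noindent{\bf The map $\theta\colon S_l\to C_l$:} For $l=0$, set $\theta(\emptyset)=(\emptyset,\emptyset)$. For $l\geq1$, let $s$ be the smallest part of $\lambda\in S_l$, and write $s=2t+1$ or $s=2t+2$. Put
\[
\bar\lambda=(\lambda_1-s,\ldots,\lambda_{l-1}-s)\in S_{l-1},\qquad
(\bar\mu,\bar\sigma)=\theta(\bar\lambda).
\]
Then $\theta(\lambda)=(\mu,\sigma)$, where $\sigma$ is $\bar\sigma$ with $t$ new parts equal to $l$, and $\mu$, viewed as a set, is
\[
\mu=\begin{cases}
\bar\mu\cup\{l\},&\text{if $s$ is even},\\[2pt]
\{\,l-x:\ 1\leq x\leq l-1,\ x\notin\bar\mu\,\},&\text{if $s$ is odd}.
\end{cases}
\]
Note that $s$ is odd if and only if $\mu_1<l$.

\begin{thm}\label{code}
The map $\theta$ is a bijection from $S_l$ to $C_l$. If $\theta(\lambda)=(\mu,\sigma)$, then
\begin{equation}\label{stats}
\ell_e(\lambda)=\ell(\mu),\qquad
\delta(\lambda)=l+\ell(\sigma),\qquad
|\lambda|=\ell_o(\lambda)^2+2|\mu|+2|\sigma|.
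\end{equation}
\end{thm}

\pf We use induction on $l$, the case $l=0$ being trivial. A partition $\lambda\in S_l$ amounts to an arbitrary choice of $s\geq1$ and $\bar\lambda\in S_{l-1}$. Any pair $(\mu,\sigma)\in C_l$ comes from exactly one $s\geq1$ and one $(\bar\mu,\bar\sigma)\in C_{l-1}$. Indeed, the multiplicity of $l$ in $\sigma$ is $t$, the presence or absence of $l$ in $\mu$ gives the parity of $s$, and the rule for odd $s$ is its own inverse on subsets of $\{1,\ldots,l-1\}$. Hence $\theta$ is a bijection.

The gaps of $\lambda$ are those of $\bar\lambda$ together with $s$, so $\delta(\lambda)=\delta(\bar\lambda)+t+1=l+\ell(\sigma)$. For the other two relations, note that
\[
|\lambda|=|\bar\lambda|+sl,\qquad |\sigma|=|\bar\sigma|+tl .
\]
If $s=2t+2$, then $\ell_o(\lambda)=\ell_o(\bar\lambda)$, $\ell_e(\lambda)=\ell_e(\bar\lambda)+1$ and $|\mu|=|\bar\mu|+l$, so both relations pass from $\bar\lambda$ to $\lambda$.

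If $s=2t+1$, then subtracting $s$ reverses parities, so
\[
j:=\ell_e(\lambda)=\ell_o(\bar\lambda)=l-1-\ell(\bar\mu)=\ell(\mu).
\]
Moreover $|\mu|=jl-\binom l2+|\bar\mu|$, and therefore
\[
\ell_o(\lambda)^2+2|\mu|=(l-j)^2+2jl-l(l-1)+2|\bar\mu|=j^2+2|\bar\mu|+l.
\]
Adding $2|\sigma|=2|\bar\sigma|+2tl$ turns the right side into $|\bar\lambda|+(2t+1)l=|\lambda|$. \qed

\medskip
For example, the image of $(12,9,8,3)$ is computed from left to right as follows.
\[
\begin{array}{c|cccc}
\lambda&(3)&(4,1)&(9,6,5)&(12,9,8,3)\\ \hline
\mu&\emptyset&(1)&(1)&(2,1)\\
\sigma&(1)&(1)&(3,3,1)&(4,3,3,1)
\end{array}
\]

\section{The involution for squares}

Fix $k\geq1$. By Theorem \ref{code}, $\theta$ maps the partitions in $P_{do}$ with $k$ odd parts bijectively onto the set $F_k$ of pairs $(\mu,\sigma)$ such that $\mu$ has distinct parts and
\begin{equation}\label{bounds}
\mu_1<l,\qquad \sigma_1\leq l,\qquad\text{where } l=k+\ell(\mu).
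\end{equation}
In terms of the pair, we have
\begin{equation}\label{inv}
|\lambda|=k^2+2\bigl(|\mu|+|\sigma|\bigr),\qquad
\delta(\lambda)=k+\ell(\mu)+\ell(\sigma).
\end{equation}

\noindent{\bf The map $\varphi$ on $F_k$:} The pair $(\emptyset,\emptyset)$ is fixed. For any other pair, move the largest part across:
\begin{itemize}
\item[(1)] if $\mu_1\geq\sigma_1$, move $\mu_1$ from $\mu$ to $\sigma$;
\item[(2)] if $\mu_1<\sigma_1$, move one copy of $\sigma_1$ from $\sigma$ to $\mu$.
\end{itemize}
For $\lambda\in P_{do}$ with $k$ odd parts, define $\lambda^*=\theta^{-1}\varphi\,\theta(\lambda)$.

\begin{thm}\label{main}
For every $n\geq1$, the map $\lambda\mapsto\lambda^*$ is an involution on $P_{do}(n)$. Its only fixed point is $T_k$ if $n=k^2$, and it has none if $n$ is not a square. Every other $\lambda\in P_{do}(n)$ satisfies {\rm(\ref{props})}.
\end{thm}

\pf Write $\varphi(\mu,\sigma)=(\mu^*,\sigma^*)$ and $l^*=k+\ell(\mu^*)$. In case (1),
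\[
\mu_1^*<\sigma_1^*=\mu_1\leq l-1=l^*.
\]
So the new pair satisfies (\ref{bounds}) and falls under case (2), which moves the same part back. In case (2), $\mu^*$ has distinct parts and
\[
\sigma_1^*\leq\mu_1^*=\sigma_1\leq l<l^*.
\]
So the new pair satisfies (\ref{bounds}) and falls under case (1), which moves the same part back. Thus $\varphi$ is an involution on $F_k$.

Each move changes $\ell(\mu)=\ell_e(\lambda)$ by one. It keeps $k=\ell_o(\lambda)$, and by (\ref{inv}) it keeps $|\lambda|$ and $\delta(\lambda)$. Finally, $T_k$ has $k$ odd parts and size $k^2$, so (\ref{inv}) shows that it corresponds to the unique fixed pair $(\emptyset,\emptyset)$. \qed

\medskip
For example, $\lambda=(12,9,8,3)$ has $k=2$, and $\varphi$ sends its pair to $((4,2,1),(3,3,1))$. Decoding with $l=5$ gives successively $s=1,1,6,1,3$, so $\lambda^*=(12,9,8,2,1)$. Both partitions have size $32$, two odd parts and $\delta=8$. For $n=10$ the whole correspondence is
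\[
\begin{array}{ccccc|c}
\lambda&\theta(\lambda)&&\theta(\lambda^*)&\lambda^*&\delta\\ \hline
9+1&(\emptyset,(1,1,1))&\leftrightarrow&((1),(1,1))&7+2+1&5\\
7+3&(\emptyset,(2,1))&\leftrightarrow&((2),(1))&6+3+1&4\\
5+4+1&((1),(2))&\leftrightarrow&((2,1),\emptyset)&4+3+2+1&4
\end{array}
\]
These are the pairs listed in \cite{CL}. Our claim concerns the construction and its proof, and we do not assert that the resulting map differs from theirs.

\section{Alladi's partition theorems}

The two weighted theorems of Alladi are the cases $b=1$ and $a=1$ of the following statement. The case $a=b=1$ is (\ref{signed}).

\begin{thm}\label{weighted}
For every $n\geq1$,
\[
\sum_{\lambda\in P_{do}(n)}(-1)^{\ell(\lambda)}a^{\delta(\lambda)}b^{\ell_o(\lambda)}=
\begin{cases}(-ab)^k,&\text{if } n=k^2,\\ 0,&\text{otherwise.}\end{cases}
\]
\end{thm}

\pf By (\ref{props}), the terms of $\lambda$ and $\lambda^*$ cancel when $\lambda\neq\lambda^*$. The partition $T_k$ has $\ell=\delta=\ell_o=k$. \qed

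\medskip
\noindent{\it Proof of\/ {\rm(\ref{ram})}.} A partition in $P_{do}$ with $l$ parts is determined by its gaps $d_i=\lambda_i-\lambda_{i+1}\geq1$, which are arbitrary except that $d_l$ is odd. Since $|\lambda|=\sum_i id_i$, the sum of $a^{\delta(\lambda)}q^{|\lambda|}$ over these partitions is
\[
\frac{aq^l}{1-aq^{2l}}\prod_{i=1}^{l-1}\frac{aq^i(1+q^i)}{1-aq^{2i}}
=\frac{(-q;q)_{l-1}\,a^lq^{l(l+1)/2}}{(aq^2;q^2)_l}.
\]
Multiply by $(-1)^l$, sum over $l\geq1$, and apply Theorem \ref{weighted} with $b=1$. \qed

\medskip
\noindent{\it Proof of\/ {\rm(\ref{and})}.} We use the reduction in \cite[Section~6]{CL}. The left side counts nonempty partitions into distinct nonnegative parts with even smallest part, with weight $(-1)^{\ell-1}a^{\ell_o}$. Those whose smallest positive part is even cancel in pairs on adding or deleting the part $0$. There remain $(0)$, of weight $1$, and the partitions $\lambda\cup\{0\}$ with $\lambda\in P_{do}$, of weight $(-1)^{\ell(\lambda)}a^{\ell_o(\lambda)}$. Now apply Theorem \ref{weighted}. \qed

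\section{A more general partition theorem}

Chen and Liu also state a generalization \cite[Theorem~8.2]{CL} that does not involve $\delta$, and omit its proof. For completeness we prove it here by the splitting and merging rule of Shen \cite{shen}. Nothing above depends on this section.

Let $P_{do}^m(n)$ consist of the partitions in $P_{do}(n)$ whose even parts are multiples of $2m$. Let $B_m(n)$ consist of the partitions $\lambda$ of $n$ into distinct odd parts with $\lambda_i-\lambda_{i+1}\leq2m$ for $1\leq i\leq l$, where $l=\ell(\lambda)$ and $\lambda_{l+1}=0$.

\begin{thm}
For $m,n\geq1$, there is an involution on $P_{do}^m(n)$ with fixed set $B_m(n)$ which preserves $\ell_o$ and, away from the fixed set, changes $\ell_e$ by one.
\end{thm}

\pf Let $o_1<\cdots<o_k$ be the odd parts, and put $o_0=0$ and $o_{k+1}=\infty$. Take the least $i\geq0$ with $o_{i+1}-o_i>2m$. Let $c$ be the largest multiple of $2m$ less than $o_{i+1}-o_i$, with $c=\infty$ if $i=k$. Let $e$ be the smallest even part, with $e=\infty$ if there is none. Then $c=e=\infty$ exactly on $B_m(n)$, which we fix. Otherwise there are two cases, and we mark the new values with a star.

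If $c<e$, split $o_{i+1}$ into $o_{i+1}-c$ and $c$. Then $i^*=i+1$ and $e^*=c\leq c^*$. The smallest part is still odd, since $o_1^*<2m$.

If $e\leq c$, then $i\geq1$, because $i=0$ would give $c<o_1<e$. Merge $o_i$ and $e$ into $o_i+e$, which is less than $o_{i+1}$. Then $i^*=i-1$ and $c^*=e<e^*$. The smallest part is still odd, since $o_1^*<2m+e\leq e^*$.

Hence each operation is undone by the other. \qed

\medskip
The cancellation of the part $0$ used for (\ref{and}), followed by summing over the gaps of the fixed points, now gives the generating function form of \cite[Theorem~8.2]{CL}:
\[
\sum_{n=0}^{\infty}q^{2mn}(q^{2mn+2m};q^{2m})_\infty(aq^{2mn+1};q^2)_\infty
=\sum_{k=0}^{\infty}(-a)^kq^{k^2}\prod_{j=1}^k\frac{1-q^{2mj}}{1-q^{2j}}.
\]
For $m=1$, subtracting $0,2,4,\ldots$ from $o_1,o_2,o_3,\ldots$ turns this involution into the one in \cite[Theorem~2.2]{shen}, in the case with no green odd parts and no blue even parts. It pairs $4+3+1$, for which $\delta=3$, with $7+1$, for which $\delta=4$. Thus it does not prove Theorem \ref{main}.

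\end{document}
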